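\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The cross curvature flow of doubly warped metrics]{Convergence of the cross curvature flow of doubly warped metrics on the solid torus and the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53E99. Secondary 53C21, 35K59}


\begin{abstract}
We prove that the cross curvature flow of a Gromov--Thurston $2\pi$-metric on a solid torus converges to a hyperbolic metric after rescaling, which answers a question of DeBlois, Knopf and Young. We also prove that the flow shrinks every positively curved doubly warped metric on the three-sphere to a round point.
\end{abstract}

\maketitle

\section{Introduction}

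Let $(M,g)$ be a Riemannian three-manifold whose sectional curvatures are all negative or all positive. At each point, choose an orthonormal basis $e_1,e_2,e_3$ which diagonalizes the Ricci tensor, and let $-a,-b,-c$ be the curvatures of the planes orthogonal to $e_1,e_2,e_3$. The \emph{cross curvature tensor} is given in this basis by $h=\operatorname{diag}(bc,ac,ab)$, and the \emph{cross curvature flow} (XCF) is the equation
\begin{equation}
\label{XCF}
\frac{\partial g}{\partial t}=2\epsilon h,
\end{equation}
where $\epsilon=1$ for negative curvature and $\epsilon=-1$ for positive curvature. The simplest solutions are self-similar: a hyperbolic metric expands by the factor $\sqrt{1+4t}$, and the metric of the unit sphere contracts by the factor $\sqrt{1-4t}$.

The flow was introduced by Chow and Hamilton \cite{ch}. They conjectured that, after normalization, it takes every negatively curved metric on a closed manifold to a hyperbolic one. Short time existence and uniqueness on closed manifolds are proved in \cite{buck,ch,kot}. Convergence is known near a hyperbolic metric \cite{ky}, and locally homogeneous solutions are analyzed in \cite{cns}. Convergence is also known when the universal cover is a convex hypersurface in Minkowski or Euclidean space. The XCF is then the Gauss curvature flow, to which \cite{acfm,bcd} apply; see \cite{bis}.

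The basic examples of negatively curved metrics far from constant curvature come from the $2\pi$-theorem of Gromov and Thurston \cite{bh}. There, a cusp of a hyperbolic manifold is replaced by a solid torus with a negatively curved \emph{doubly warped} metric
\begin{equation}
\label{metric}
g=ds^2+f(s)^2d\theta^2+k(s)^2d\phi^2.
\end{equation}
DeBlois, Knopf and Young \cite{dky} proposed to deform these $2\pi$-metrics by the XCF. They studied the flow on the solid torus, with the boundary torus expanding as it does in the hyperbolic solution, i.e.,
\begin{equation}
\label{BC}
f=f_1(1+4t)^{\frac14},\qquad k=k_1(1+4t)^{\frac14}\qquad\text{on the boundary,}
\end{equation}
for constants $f_1,k_1>0$. They proved that the solution starting at a $2\pi$-metric exists for all time and remains negatively curved, and they obtained curvature bounds and an integral form of convergence. Whether the rescaled metrics converge to a hyperbolic metric was left open. In particular, convergence to some other soliton was not ruled out.

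We settle this question, together with its counterpart in positive curvature. No pinching or smallness assumption is made.

\begin{thm}
\label{main}
Doubly warped solutions to the XCF behave as follows:
\begin{itemize}
\item Expansion: Let $g(t)$, $0<t<\infty$, be a smooth negatively curved doubly warped solution on the solid torus which satisfies \eqref{BC}. Then $g(t)/\sqrt{1+4t}$ converges smoothly to a hyperbolic metric as $t\rightarrow\infty$. The limit is a tube of radius $\operatorname{arsinh} f_1$ around a closed geodesic.
\item Contraction: Let $g(t)$, $0\leq t<T$, be the maximal solution starting at a positively curved doubly warped metric on $S^3$. Then $T<\infty$, and $g(t)/\sqrt{4(T-t)}$ converges smoothly to a metric of constant curvature $1$ as $t\rightarrow T$.
\end{itemize}
\end{thm}

By the existence theorem of \cite{dky}, the first part applies to the flow of every $2\pi$-metric. The proofs use the symmetry throughout, and the Chow--Hamilton conjecture for general metrics on closed manifolds remains open.

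We attach two plane curves to the metric, namely $(f^2,k^2)$ and $(f'^2,k'^2)$. For a metric of constant curvature they are parallel line segments. Under the flow, the two coordinates of each curve satisfy one and the same linear parabolic equation, so the curves can be compared with straight lines. The sign of the curvature makes an important difference here. On the sphere, the slope of the first curve is attracted to the slope of the second, and the maximum principle controls both. On the solid torus it is repelled. There we use the constant curvature metrics with the same boundary torus as barriers, for the position of the first curve and for the chords of the second.

Section \ref{warped} derives the equations for the two curves, and Section \ref{interior} contains the derivative estimates near a core circle. The two parts of Theorem \ref{main} are proved in Sections \ref{expansion} and \ref{contraction}. The linear parabolic theory that we use can be found in \cite{lsu,lieb}.

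\section{Doubly warped metrics}
\label{warped}

In \eqref{metric}, the angle $\theta$ has period $2\pi$ and $s\in[0,L]$ is the distance from the \emph{core circle} $s=0$, where $f=0$, $f'=1$ and $k'=0$. On the solid torus, $s=L$ is the boundary. On the sphere, $\phi$ has period $2\pi$ and $s=L$ is a second core circle, where $k=0$, $k'=-1$ and $f'=0$. The doubly warped metrics on $S^3$ are those invariant under $O(2)\times O(2)$, so by uniqueness \cite{kot} the flow preserves them.

A prime always denotes the derivative with respect to $s$. Put
\begin{equation*}
p=f',\qquad q=k',\qquad \mu=\frac pf,\qquad \nu=\frac qk.
\end{equation*}
With $e_1,e_2,e_3$ pointing in the directions of $s,\theta,\phi$, we have
\begin{equation}
\label{abc}
a=\mu\nu,\qquad b=\frac{q'}{k},\qquad c=\frac{p'}{f},\qquad a'=\mu(b-a)+\nu(c-a).
\end{equation}
Write $D=\epsilon\,\partial_t$, the derivative being taken at a fixed point of the manifold. Then \eqref{XCF} says that
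\begin{equation*}
Df=af'',\qquad Dk=ak'',\qquad D(ds)=bc\,ds.
\end{equation*}
In particular, $D(u')=(Du)'-bc\,u'$ for every function $u$ of $s$ and $t$.

The coordinates of our two curves are
\begin{equation*}
(x,y)=(f^2,k^2)\qquad\text{and}\qquad(\xi,\eta)=(p^2,q^2),
\end{equation*}
and their slopes are $\zeta=y'/x'$ and $r=\eta'/\xi'$. Since $\xi'=cx'$ and $\eta'=by'$, we get
\begin{equation}
\label{relations}
\zeta=\frac{kq}{fp},\qquad r=\frac{b\zeta}{c},\qquad \xi=\frac{ay}{\zeta},\qquad \eta=ax\zeta,
\end{equation}
and differentiating the first formula gives
\begin{equation}
\label{zetaprime}
a\frac{\zeta'}{\zeta}=\mu(b-a)-\nu(c-a).
\end{equation}
The functions $f$ and $k$ are strictly convex on the solid torus and strictly concave on the sphere. Hence $p/k$ and $q/f$ are smooth and nowhere zero on the whole manifold, including the core circles. So $\zeta$ and $r$ are smooth, and like $a$, $b$ and $c$ they have the sign of $\epsilon$.

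\begin{lem}
\label{linear}
Let $\mathcal Lu=a(u''-(\mu+\nu)u')$. Under the XCF,
\begin{equation*}
D\xi=\mathcal L\xi,\qquad D\eta=\mathcal L\eta,\qquad Dx=\mathcal Lx+2a^2x,\qquad Dy=\mathcal Ly+2a^2y.
\end{equation*}
\end{lem}

\begin{proof}
From $Dp=(ap')'-bcp$ we get
\begin{equation*}
D\xi=a\xi''+2pp'a'-2ap'^2-2bcp^2.
\end{equation*}
Now insert $a'=\nu c+\mu b-a(\mu+\nu)$. Since $pp'\nu c=ap'^2$ and $pp'\mu b=bcp^2$, what remains is $\mathcal L\xi$. Next, $Dx=2aff''=ax''-a\mu x'$ and $a\nu x'=2a^2x$. The other two equations follow by exchanging $f$ and $k$.
\end{proof}

If we regard $\xi$ and $\eta$ as null coordinates in the Minkowski plane, the second curve has length element $|d\xi\,d\eta|^{1/2}=2|abc|^{1/2}fk\,ds$. Its length is therefore a constant multiple of $\int|abc|^{1/2}d\mathrm{vol}$, which is one of the functionals found in \cite{ch}. Lemma \ref{linear} also gives pointwise information, through the following equations for the slopes.

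\begin{lem}
\label{slopes}
Under the XCF,
\begin{align}
Dr&=\dv(a\nabla r)+2a\left(\log\left|\tfrac{cp}{k}\right|\right)'r',\label{rPDE}\\
D\zeta&=\dv(a\nabla\zeta)+2a\left(\left(\log\tfrac pk\right)'+\mu+\nu\right)\zeta'+4ac(\zeta-r).\label{zetaPDE}
\end{align}
\end{lem}

\begin{proof}
Suppose $Du=\mathcal Lu+F$ and put $U=u'/(fk)$. Then $\mathcal Lu=afkU'$ and $D(fk)=a(b+c)fk$, so
\begin{equation*}
DU=\dv(a\nabla U)-(ab+bc+ca)U+\frac{F'}{fk}.
\end{equation*}
For two such functions, the quotient $Q=U_2/U_1$ satisfies
\begin{equation*}
DQ=\dv(a\nabla Q)+2a(\log|U_1|)'Q'+\frac{F_2'-QF_1'}{u_1'}.
\end{equation*}
Taking $(u_1,u_2)=(\xi,\eta)$ gives \eqref{rPDE}. For $(u_1,u_2)=(x,y)$, the last term is
\begin{equation*}
\frac{4aa'(y-x\zeta)}{x'}=2a'(\mu-\nu)\zeta.
\end{equation*}
By \eqref{abc} and \eqref{zetaprime}, $a'(\mu-\nu)=(\mu+\nu)a\zeta'/\zeta+2a(c-b)$. Since $(c-b)\zeta=c(\zeta-r)$, we get \eqref{zetaPDE}.
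\end{proof}

The only singular coefficient in these equations is $\mu+\nu$. As $(\mu+\nu)\zeta'$ tends to $\zeta''$ at a core circle, the maximum principle applies there as well.

We will also use $x$ as the spatial coordinate, which is possible except at the second core circle of the sphere. In this coordinate,
\begin{equation*}
g=\frac{dx^2}{4x\xi}+x\,d\theta^2+y\,d\phi^2,\qquad c=\xi_x,\qquad \zeta=y_x,\qquad a=\frac{\xi y_x}{y}.
\end{equation*}
The functions $\xi$ and $y$ are smooth up to $x=0$, where $\xi=1$. If $u_t$ denotes the derivative with $x$ held fixed, then $Du-\mathcal Lu=\epsilon u_t-4ax\xi u_{xx}+2a^2xu_x$. Therefore,
\begin{equation}
\label{system}
\left\{
\begin{aligned}
\epsilon\xi_t&=4ax\xi\,\xi_{xx}-2a^2x\,\xi_x\\
\epsilon y_t&=4ax\xi\,y_{xx}+2a^2(y-xy_x).
\end{aligned}
\right.
\end{equation}

\section{Interior estimates}
\label{interior}

\begin{lem}
\label{regularity}
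Suppose a solution to the XCF is given by \eqref{system} on $[0,x_0]\times[-t_0,0]$, and that $\xi$, $y$ and $|\zeta|$ lie in $[C^{-1},C]$ there. Let $x_0'<x_0$. Then on $[0,x_0']\times[-t_0/2,0]$, every derivative of $\xi$ and $y$ is bounded in terms of its order and $C,x_0,x_0',t_0$.
\end{lem}

\begin{proof}
We differentiate \eqref{system} with respect to $x$. Regarding $c$ as a radial function of $z\in\mathbf R^2$, where $|z|^2=x$, we get
\begin{equation}
\label{cdiv}
\epsilon c_t=\dv\left(a\xi\nabla c-a^2c\,z\right).
\end{equation}
Regarding $\zeta$ as a radial function of $z\in\mathbf R^4$ and using $ya_x=\xi\zeta_x+(c-a)\zeta$, we get
\begin{equation}
\label{zetadiv}
\epsilon\zeta_t=\dv(a\xi\nabla\zeta)-3a^2z\cdot\nabla\zeta+4a(c-a)\zeta\left(1-\frac{x\zeta}{y}\right).
\end{equation}
In these two equations, the divergence and the gradient are Euclidean. Both are uniformly parabolic, because $\epsilon a\xi=\xi^2|\zeta|/y$. In what follows, we shrink the domain slightly at each step.

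The function $c=\xi_x$ has a fixed sign, so $\int|c|\,dx\leq C$. By the De Giorgi--Nash--Moser estimates for \eqref{cdiv}, $c$ is bounded and H\"older continuous. The last term of \eqref{zetadiv} is then bounded, so $\zeta$ is also H\"older continuous.

Say that a radial function is of class $j$ if its spatial derivatives up to order $j$ are bounded in a parabolic H\"older norm. This does not depend on the dimension in which we view the function. Suppose $c$ and $\zeta$ are of class $j$. We have
\begin{equation*}
\xi_f=2fc,\qquad y_f=2f\zeta,
\end{equation*}
and at $f=0$ we have $\xi=1$ and $\epsilon y_t=2a^2y$. Hence $\xi$, $y$ and $a$ are of class $j$. Differentiating \eqref{cdiv} and \eqref{zetadiv} $j$ times and applying the Schauder estimate for equations in divergence form, we see that $c$ and $\zeta$ are of class $j+1$.

By induction, all derivatives with respect to $f$ are bounded. The functions are even in $f$, so the same holds for the derivatives with respect to $x=f^2$. The time derivatives are then bounded by \eqref{system}.
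\end{proof}

\section{Expansion}
\label{expansion}

In this section $\epsilon=1$, and $g(t)$ is a solution on the solid torus as in Theorem \ref{main}. We rescale it by putting
\begin{equation*}
\tilde g=\frac{g}{\sqrt{1+4t}},\qquad \tau=\tfrac14\log(1+4t),
\end{equation*}
so that $\partial_\tau\tilde g=2(h(\tilde g)-\tilde g)$.

\begin{thm}
\label{negative}
As $\tau\rightarrow\infty$, the metric $\tilde g$ converges exponentially in every $C^j$ norm to a hyperbolic tube of radius $\operatorname{arsinh}f_1$.
\end{thm}

From now on, all quantities in this section refer to $\tilde g$. The coordinate $x$ ranges over the fixed interval $[0,x_1]$, where $x_1=f_1^2$, and $y$ increases with $x$ up to the fixed value $y_1=k_1^2$. By rescaling $\phi$, we may assume $y_1=1+x_1$. The hyperbolic tube is then given by $\xi=y=1+x$ and $\eta=x$.

With the notation
\begin{equation*}
\mathcal Hu=u_\tau-4ax\xi\,u_{xx}+2(a^2-1)x\,u_x,
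\end{equation*}
the flow equations become
\begin{equation}
\label{normalized}
\mathcal H\xi=\mathcal H\eta=0,\qquad \mathcal Hy=2(a^2-1)y.
\end{equation}
Note that $\xi\geq1$. Since $f$ and $k$ are now constant on the boundary,
\begin{equation}
\label{boundary}
ab=ac=1,\quad\text{and hence}\quad r=\zeta,\qquad\text{at }x=x_1.
\end{equation}
Several equations below have the form $u_\tau=Axu_{xx}+Bu_x+\cdots$, with $A>0$ and with $B\geq0$ at $x=0$. The weak maximum principle holds for them with no boundary condition at $x=0$, because $u_x\geq0$ at a minimum there.

Let $V=\eta/(\xi-1)$ be the slope of the chord from $(1,0)$ to $(\xi,\eta)$. It is an average of values of $r$, and it is smooth and positive on $[0,x_1]$. Inserting \eqref{relations} into $\xi-\eta/V=1$ gives
\begin{equation}
\label{aformula}
\frac1a=\frac y\zeta-\frac{x\zeta}{V}.
\end{equation}
By \eqref{normalized} and \eqref{boundary}, $V$ solves the Robin problem
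\begin{equation}
\label{VPDE}
V_\tau=4ax\xi V_{xx}+\alpha V_x,\qquad V_x=\beta(\zeta-V)\ \text{ at }x=x_1,
\end{equation}
where
\begin{equation*}
\alpha=\frac{8\xi cV}{\zeta}-2(a^2-1)x,\qquad \beta=\frac{1}{a(\xi-1)}>0.
\end{equation*}
At $x=0$ we have $a=b$ and $V=r$, so $\alpha=8a$. Thus \eqref{VPDE} is a non-degenerate parabolic equation for the radial function $V$ on a ball in $\mathbf R^4$.

Our barriers are the lines through $(x_1,y_1)$. For $0<m<y_1/x_1$, put
\begin{equation*}
Y_m(x)=y_1-m(x_1-x)=m(x+N),\qquad N=\frac{y_1}{m}-x_1>0.
\end{equation*}
The tube of constant curvature $-1/N$ with our boundary torus has $y=Y_m$ and $V=m$.

\begin{lem}
\label{difference}
The function $w=Y_m-y$ vanishes at $x=x_1$ and satisfies
\begin{equation}
\label{wPDE}
w_\tau=4ax\xi w_{xx}+Bw_x+B_0w+\Gamma\left(\frac{y_1}{m}(1-m)+\frac xV(V-m)\right),
\end{equation}
where $\Gamma=2mNa(1+a)>0$ and
\begin{equation*}
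B=\Gamma\left(\frac{x+N}{\zeta}+\frac xV\right)-2(a^2-1)x,\qquad B_0=2(a^2-1)-\frac\Gamma\zeta.
\end{equation*}
In particular, $B>0$ at $x=0$.
\end{lem}

\begin{proof}
By \eqref{normalized},
\begin{equation*}
\mathcal Hw=2(a^2-1)(w-mN)=2(a^2-1)w+\Gamma\left(\frac1a-1\right).
\end{equation*}
Putting $y=m(x+N)-w$ and $m=\zeta+w_x$ in \eqref{aformula}, we find
\begin{equation*}
\frac1a=N+\frac xV(V-m)+\left(\frac{x+N}{\zeta}+\frac xV\right)w_x-\frac w\zeta.
\end{equation*}
Finally, $N-1=y_1(1-m)/m$.
\end{proof}

\begin{lem}
\label{trapping}
There are a time $\tau_0$ and constants $0<m_-<1<m_+<y_1/x_1$ such that
\begin{equation*}
Y_{m_+}\leq y\leq Y_{m_-}\quad\text{and}\quad V>m_-\qquad\text{for }\tau\geq\tau_0.
\end{equation*}
In particular, $m_-\leq\zeta\leq m_+$ at $x=x_1$.
\end{lem}

\begin{proof}
For the lower bound, we view $k$ as a function of $f\in[0,f_1]$ and $\tau$. It satisfies
\begin{equation*}
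k_\tau=\frac{\xi^2k_f}{fk}k_{ff}-k+fk_f.
\end{equation*}
Let $K=2f_1^2$, and let $G$ be the solution to $G_{ff}=2Ke^{-Kf^2}$ with $G(0)=1$ and $G(f_1)=0$. Then $G-fG_f=e^{-Kf^2}$, since the two sides have the same derivative and agree at $f=0$. Put
\begin{equation*}
\kappa=\frac{k_1}{f_1}f+\delta G(f)-Ce^{-\tau}(f_1-f).
\end{equation*}
We choose $\delta>0$ so small that $\kappa_f\geq k_1/(2f_1)$, and then $C>0$ so large that $\kappa\leq k$ at $\tau=1$. This function satisfies
\begin{equation*}
\kappa_\tau+\kappa-f\kappa_f\leq\delta e^{-Kf^2}<2\delta e^{-Kf^2}\leq\frac{\kappa_f\kappa_{ff}}{f_1k_1}.
\end{equation*}
Suppose $k-\kappa$ has a negative minimum on some rectangle $[0,f_1]\times[1,\tau_1]$. It is not attained at $\tau=1$ or at $f=f_1$. Nor is it attained at $f=0$, where $k_f=0<\kappa_f$. So at the minimum point we have $k<\kappa$, $k_f=\kappa_f$, $k_{ff}\geq\kappa_{ff}>0$ and $k_\tau\leq\kappa_\tau$. But $\xi\geq1$ and $fk\leq f_1k_1$, so
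\begin{equation*}
k_\tau\geq\frac{\kappa_f\kappa_{ff}}{f_1k_1}-\kappa+f\kappa_f>\kappa_\tau,
\end{equation*}
a contradiction. Hence $k\geq\kappa$ for $\tau\geq1$.

Now $G$ is convex and $G_f(f_1)<0$. So there is a $\delta_1>0$ such that $k\geq k_1f/f_1+\delta_1(f_1-f)$ from some time $\tau_0$ on. Squaring gives $y\geq y_1x/x_1+\delta_2(x_1-x)$ for all small $\delta_2>0$. This is the lower bound, with $m_+=y_1/x_1-\delta_2$.

Next, choose $m=m_-\in(0,1)$ smaller than all values of $\zeta$ and $V$ at time $\tau_0$. Then $y\leq Y_m$ at that time. Suppose $\tau_1>\tau_0$ is the first time at which $V$ takes the value $m$. On $[\tau_0,\tau_1]$ the last term of \eqref{wPDE} is positive, so $y\leq Y_m$, and therefore $\zeta\geq m$ at $x=x_1$. By the strong maximum principle and Hopf's lemma for \eqref{VPDE}, the value $m$ can only be taken at $x=x_1$, with $V_x<0$. This contradicts $V_x=\beta(\zeta-m)\geq0$. Thus $V>m$ for all $\tau\geq\tau_0$, and $y\leq Y_m$ follows from \eqref{wPDE}.
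\end{proof}

\begin{lem}
\label{bounds}
For $\tau\geq\tau_0+1$, the functions $y,\xi,\zeta,V$ and $a$ lie between two positive constants, and all derivatives of $\xi$ and $y$ are bounded on $[0,x_1]$, uniformly in $\tau$.
\end{lem}

\begin{proof}
Below, $\delta$ and $C$ denote positive constants independent of $\tau\geq\tau_0$. Lemma \ref{trapping} bounds $y$, and by \eqref{boundary} it bounds $r$ on the boundary. The function $r$ is scale invariant, so the maximum principle for \eqref{rPDE} gives $\delta\leq r\leq C$. Hence $\delta\leq V\leq C$.

Put $v=\zeta/y=(\log y)_x$, so that $a=\xi v$. By \eqref{normalized},
\begin{equation*}
(\log y)_\tau=4x\xi^2vv_x+2x\xi^2v^3+2\xi^2v^2+2xv-2.
\end{equation*}
Differentiating and using $\xi_x>0$, we get an inequality $v_\tau\geq4x\xi^2vv_{xx}+B_1v_x$, with $B_1=8v$ at $x=0$. Since $v\geq m_-/y_1$ on the boundary, it follows that $v\geq\delta$. So $a$ and $\zeta$ have positive lower bounds.

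Choose $C_0>1$ such that $C_0v>1$ for all $\tau\geq\tau_0$, and $\xi<C_0$ at time $\tau_0$. We claim that $\xi<C_0+x$ at all later times. At a first point of equality, we would have $x>0$ and $a=\xi v>1$. For $x<x_1$ this is impossible, because $\mathcal H(\xi-x)=-2(a^2-1)x<0$. For $x=x_1$ it is impossible, because $\xi_x=1/a<1$. So $\xi$ is bounded, and so are $\eta=V(\xi-1)$ and $\nu^2=\eta/y$.

Now we differentiate $\mathcal H\xi=0$. By \eqref{abc}, $a^2+2xaa_x=ab+\nu^2(c-a)$, so
\begin{equation*}
c_\tau=(4ax\xi c_x)_x-2(a^2-1)xc_x+2c\left(1-ab-\nu^2(c-a)\right).
\end{equation*}
From \eqref{relations} we have
\begin{equation*}
ab=\frac{c\,\xi r}{y}\geq\delta c,\qquad a^2=\frac{\xi V}{y}\cdot\frac{\xi-1}{x}\leq C\max_{[0,x_1]}c.
\end{equation*}
At a spatial maximum of $c$ in $[0,x_1)$, we therefore have $c_\tau\leq2c(1-\delta c+C\sqrt c)$. On the boundary, $c=1/a\leq C$. Hence $c$ is bounded, and then so are $a$, $\zeta=ay/\xi$ and $b=cr/\zeta$.

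Lemma \ref{regularity}, applied to rescalings of $g(t)$ on short time intervals, now bounds all derivatives for $x\leq\frac34x_1$. It remains to consider $x\geq\frac12x_1$, where $\mathcal H$ is uniformly parabolic. There $\zeta_x$ and $a_x$ are bounded by \eqref{zetaprime} and \eqref{abc}. Thus $y_{xx}$ and $y_\tau$ are bounded, so $y$ and $\zeta$ are H\"older continuous in $(x,\tau)$. The same is true of $\xi$, because $\xi_x$ is bounded and $\xi_\tau$ differs from $(4ax\xi c)_x$ by a bounded function.

The coefficients of $\mathcal H$ are therefore H\"older continuous, with some exponent $\gamma$. The Schauder estimate for the Dirichlet problem bounds $y$ in the parabolic space $C^{2+\gamma}$ near $x_1$. Moreover,
\begin{equation*}
\mathcal H(\xi^2)=-8ax\xi\,\xi_x^2,\qquad (\xi^2)_x=\frac{2y_1}{y_x}\ \text{ at }x=x_1.
\end{equation*}
The $L^p$ estimate for this Neumann problem bounds $\xi$ in $C^{1+\gamma}$, and the Schauder estimate then bounds it in $C^{2+\gamma}$. The coefficients depend only on $x,\xi,y$ and $y_x$. So applying the two Schauder estimates in turn, first for $y$ and then for $\xi$, bounds all higher derivatives.
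\end{proof}

\begin{lem}
\label{relaxation}
There are constants $C,\lambda>0$ with the following property. Let $\tau_1\geq\tau_0+1$, $A\geq0$ and $m\in\mathbf R$. If $V\geq m-A$ at time $\tau_1$, and $\zeta(x_1,\tau)\geq m$ for $\tau\geq\tau_1$, then
\begin{equation*}
V\geq m-CAe^{-\lambda(\tau-\tau_1)}\qquad\text{for }\tau\geq\tau_1.
\end{equation*}
The corresponding statement holds for upper bounds.
\end{lem}

\begin{proof}
By Lemma \ref{bounds}, the coefficient $\alpha$ in \eqref{VPDE} is bounded, and it has a positive lower bound on a fixed neighbourhood of $x=0$. Also, $\beta$ has a positive lower bound. Choose $K\geq1$ so large that $4ax\xi K+\alpha\geq\delta>0$ everywhere. Put $\Phi=C_1-e^{Kx}$, with $C_1$ so large that $\Phi\geq1$, and $\Phi_x+\beta\Phi\geq0$ at $x_1$. Then
\begin{equation*}
4ax\xi\Phi_{xx}+\alpha\Phi_x\leq-\delta\leq-\lambda\Phi,\qquad \lambda=\delta/C_1.
\end{equation*}
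So $U=V-m+Ae^{-\lambda(\tau-\tau_1)}\Phi$ is a supersolution to the equation in \eqref{VPDE}. It satisfies $U_x+\beta U\geq0$ at $x_1$ and $U\geq0$ at time $\tau_1$, so it remains nonnegative. For upper bounds, replace $V-m$ by $m-V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Call $m\neq1$ a \emph{barrier from time} $\tau_1$ if
\begin{equation*}
(1-m)(Y_m-y)\geq0\quad\text{and}\quad(1-m)(V-m)\geq0\qquad\text{for all }\tau\geq\tau_1.
\end{equation*}
By Lemma \ref{trapping}, $m_-$ is a barrier from time $\tau_0$. Fix $m^*\in(m_+,y_1/x_1)$. By Lemmas \ref{trapping} and \ref{relaxation}, $m^*$ is a barrier from some later time. We will show that a barrier can be moved a definite fraction of the way to $1$ in a definite time.

Let $m\in[m_-,m^*]$ be a barrier from time $\tau_1\geq\tau_0+1$, and suppose first that $m<1$. The coefficients of \eqref{wPDE} are bounded, and its last term is at least $\delta(1-m)$, with constants independent of $m$ and $\tau$. So there is a fixed $\vartheta\in(0,1)$ such that for every $\tau_2\geq\tau_1$, the function
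\begin{equation*}
\vartheta(1-m)(\tau-\tau_2)(x_1-x)
\end{equation*}
is a subsolution to \eqref{wPDE} on $[\tau_2,\tau_2+1]$. It lies below $w$ at time $\tau_2$ and on the boundary. Therefore,
\begin{equation*}
w\geq\vartheta(1-m)(x_1-x)\qquad\text{for }\tau\geq\tau_1+1.
\end{equation*}
In other words, $y\leq Y_{m'}$ with $m'=m+\vartheta(1-m)$, and so $\zeta\geq m'$ on the boundary. Now apply Lemma \ref{relaxation} to $m'$, with $A=m'-m$. It gives a constant $\tau_*\geq1$ such that $V\geq\frac12(m+m')$ for $\tau\geq\tau_1+\tau_*$. Thus
\begin{equation*}
m+\tfrac\vartheta2(1-m)\quad\text{is a barrier from time }\tau_1+\tau_*.
\end{equation*}
For $m>1$, the same argument applied to $-w$ and $m-V$ gives the same conclusion.

Iterating from $m_-$ and from $m^*$, we see that $y\rightarrow1+x$ and $V\rightarrow1$ uniformly and exponentially. By Lemma \ref{bounds} and interpolation, the derivatives of $y$ converge exponentially too. By \eqref{aformula},
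\begin{equation*}
\frac1\xi=1-\frac{x\zeta^2}{yV}\longrightarrow\frac1{1+x},
\end{equation*}
so $\xi\rightarrow1+x$ exponentially, again with all derivatives.

It follows that $\partial_\tau\tilde g=2(h(\tilde g)-\tilde g)$ and all its covariant derivatives decay exponentially. Integrating in $\tau$, as in \cite[Sections 14 and 17]{ham}, shows that $\tilde g$ converges exponentially in every $C^j$ norm, with no reparametrization. The limit has $\xi=y=1+x$, i.e., $f=\sinh s$ and $k=\cosh s$.
\end{proof}

\section{Contraction}
\label{contraction}

Now let $\epsilon=-1$, and let $g(t)$, $0\leq t<T$, be a maximal positively curved doubly warped solution on $S^3$. The functions $a,b,c,\zeta$ and $r$ are negative. We measure the size of the solution by $\sigma(t)=\max y$, which is the value of $y$ on the first core circle.

\begin{thm}
\label{positive}
The time $T$ is finite, and $\sigma^2/(4(T-t))\rightarrow1$ as $t\rightarrow T$. The metric $g/\sigma$ converges to a metric of constant curvature $1$ in every $C^j$ norm, exponentially in $\tau=-\log\sigma$.
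\end{thm}

\begin{proof}
Let $m(t)$ and $M(t)$ be the smallest and the largest value taken by the two functions $\zeta$ and $r$ at time $t$. Since $D=-\partial_t$, Lemma \ref{slopes} gives parabolic equations for $\partial_tr$ and $\partial_t\zeta$. Their terms of order zero are $0$ and $4ac(r-\zeta)$, respectively, and $ac>0$. By the maximum principle, $m$ is nondecreasing and $M$ is nonincreasing. So there is a constant $\Lambda\geq1$ with
\begin{equation*}
\Lambda^{-1}\leq|\zeta|,|r|\leq\Lambda.
\end{equation*}

The first curve runs from $(0,\sigma)$ to $(X,0)$, where $X(t)=\max x$, and the second runs from $(1,0)$ to $(0,1)$. Hence
\begin{equation}
\label{comparable}
\Lambda^{-1}(X-x)\leq y\leq\Lambda(X-x),\qquad \Lambda^{-1}(1-\xi)\leq\eta\leq\Lambda(1-\xi).
\end{equation}
In particular, $X$ and $x+y$ are comparable to $\sigma$, and $\Lambda^{-1}\leq\xi+\eta\leq2$. By \eqref{relations}, $\xi+\eta=|a|(y/|\zeta|+x|\zeta|)$, so
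\begin{equation}
\label{abound}
C^{-1}\leq\sigma|a|\leq C.
\end{equation}
Let $a_0(t)$ be the value of $a$ on the first core circle. There $b=a$, so
\begin{equation}
\label{sigma}
\frac{d}{dt}\sigma^2=-4a_0^2\sigma^2.
\end{equation}
The right hand side lies between two negative constants. Thus $T<\infty$.

For $t_1\in[T/2,T)$, consider the rescaled solution $g(t_1+\sigma(t_1)^2t)/\sigma(t_1)$, on an interval $[-t_0,0]$ with $t_0$ small and independent of $t_1$. For this solution, $X$ is decreasing in time. So by \eqref{comparable}, \eqref{abound} and $\xi=ay/\zeta$, Lemma \ref{regularity} applies on $x\leq(1-\delta)X(0)$ for any fixed $\delta>0$. It bounds all derivatives of the metric for $x\leq(1-2\delta)X(0)$. In addition,
\begin{equation*}
\int_0^x|c|\,dx=1-\xi\geq\frac\eta\Lambda=\frac{|a\zeta|x}{\Lambda}\geq\frac xC.
\end{equation*}
The Harnack inequality for \eqref{cdiv} therefore gives a positive lower bound for $|c|$ in this region at time $0$, and hence for $|b|=|cr/\zeta|$. The same argument applies with $f$ and $k$ exchanged. By \eqref{comparable}, the two regions cover $S^3$ when $\delta$ is small.

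We have shown that for $t\in[T/2,T)$, the metrics $g/\sigma$ have bounded diameter and uniformly bounded geometry of all orders, and that their sectional curvatures have a positive lower bound. If $\sigma$ did not tend to $0$, then $g(t)$ would converge smoothly to a positively curved metric as $t\rightarrow T$. Short time existence \cite{buck,ch} would extend the solution past $T$. So $\sigma\rightarrow0$ and $\tau\rightarrow\infty$.

Next we prove that $\omega=M-m$ decays exponentially in $\tau$. Since $d\tau/dt=2a_0^2$, Equation \eqref{rPDE} is uniformly parabolic with respect to $\tau$ and $g/\sigma$, and its coefficients are uniformly smooth. Fix a large $\tau_1$, and write $m_1,M_1,\omega_1$ for the values at that time. The functions $r-m_1$ and $M_1-r$ are nonnegative solutions whose sum is $\omega_1$. One of them, say the first, is at least $\omega_1/2$ somewhere at time $\tau_1+1$. By the Harnack inequality,
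\begin{equation*}
r-m_1\geq\delta_1\omega_1\qquad\text{on }S^3\times[\tau_1+2,\tau_1+3],
\end{equation*}
with $\delta_1>0$ independent of $\tau_1$. In the equation for $\partial_\tau\zeta$, the coefficient of $r-\zeta$ is $2ac/a_0^2\geq\delta_2>0$. Comparison with a function of $\tau$ alone gives
\begin{equation*}
\zeta-m_1\geq(1-e^{-\delta_2})\delta_1\omega_1\qquad\text{at time }\tau_1+3.
\end{equation*}
The case of $M_1-r$ is the same. So $\omega$ decreases by a fixed factor on each interval of length $3$, as required.

By interpolation, $\zeta'$ also decays exponentially when measured in the metric $g/\sigma$. By \eqref{relations} and \eqref{zetaprime},
\begin{equation*}
\frac bc=\frac r\zeta,\qquad (\mu-\nu)(b-a)=a\frac{\zeta'}{\zeta}+\nu(c-b).
\end{equation*}
Away from the core circles we have $\mu>0>\nu$, so $\mu-\nu\geq\max(|\nu|,2\sqrt{|a|})$. Hence $\sigma(b-c)$ and $\sigma(b-a)$ decay exponentially. This means that the trace-free Ricci tensor of $g/\sigma$ decays exponentially, and by interpolation so do its derivatives. By the contracted Bianchi identity, the same holds for the gradient of the scalar curvature. Therefore $a/a_0$, $b/a_0$ and $c/a_0$ tend to $1$ exponentially, and
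\begin{equation*}
\frac{\partial}{\partial\tau}\,\frac g\sigma=\frac1\sigma\left(g-\frac{h}{a_0^2}\right)
\end{equation*}
decays exponentially with all its covariant derivatives. As in the previous section, $g/\sigma$ converges exponentially to a smooth metric, which has constant curvature.

In the limit, the first core circle is a simple closed geodesic of length $2\pi$, so the curvature is $1$. Thus $a_0\sigma\rightarrow-1$, and \eqref{sigma} gives $\sigma^2/(4(T-t))\rightarrow1$.
\end{proof}

Theorems \ref{negative} and \ref{positive} together prove Theorem \ref{main}.

\end{document}
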